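\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathfrak X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\st}{\operatorname{star}}

\title{Faithful degenerations and their tropical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

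\begin{document}
\begin{abstract}
Cartwright showed that the tropical complex of a semistable degeneration
computes the divisor-curve intersection numbers of the generic fiber, provided
that the degeneration is numerically faithful. We show that every degeneration
with projective components becomes numerically faithful after blow-ups in its
special fiber, in any characteristic. Allowing a ramified base change, we obtain
a degeneration whose tropical complex computes intersection numbers in all
codimensions. In residue characteristic~$0$, such degenerations are cofinal among
the models of any smooth proper variety.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{cartwright}, Cartwright extended the divisor theory of
graphs~\cite{baker-norine,baker} to higher dimensions by attaching a tropical
complex~$\Delta$ to a regular, strictly semistable degeneration~$\X$. This is the
dual complex of the special fiber, together with the degrees of the components
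on the $1$-dimensional strata. A cycle~$Z$ on the generic fiber~$\X_\eta$
specializes to a formal sum of simplices~$\rho(Z)$, and the main theorem
of~\cite{cartwright} is the equality
\begin{equation}\label{eq:cartwright}
\deg \rho(D) \cdot \rho(C) = \deg D \cdot C
\end{equation}
for a divisor~$D$ and a curve~$C$, where the product on the left depends only
on~$\Delta$. It is proved when $\X$ is \emph{numerically faithful}, meaning that
on each component of the special fiber, the strata span the divisors and the
curves up to numerical equivalence. This hypothesis fails for every smooth
family, and the examples supplied in~\cite[Prop.~2.14]{cartwright} are the very
special degenerations whose open strata are hyperplane complements.

In this paper, we show that the hypothesis can be achieved by changing the model,
and we extend~\eqref{eq:cartwright} to cycles of arbitrary codimension. We work
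over a discrete valuation ring~$R$ with uniformizer~$\pi$ and algebraically
closed residue field~$\kappa$, of any characteristic. Our first result needs no
base change.

\begin{thm}\label{t:divisors}
Let $\X$ be a regular, strictly semistable degeneration whose special fiber has
projective components. Then a sequence of blow-ups along smooth subvarieties of
the special fiber produces a regular, strictly semistable degeneration~$\X'$
which is numerically faithful, and on whose tropical complex
\[
\deg \rho(D_1) \cdots \rho(D_k) \cdot \rho(Z) = \deg D_1 \cdots D_k \cdot Z
\]
for every $k$-cycle $Z$ and all divisors $D_1, \ldots, D_k$ on $\X_\eta$.
\end{thm}

This covers all intersection numbers in dimension at most~$3$. To multiply two
cycles of higher codimension, we use the cycles on~$\Delta$ which are locally cut
out by polynomials in piecewise linear functions. We call them $\QQ$-Cartier.
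Modulo a chip-firing relation, they form a ring $A^*(\Delta)$, whose definition
uses nothing beyond the tropical complex. Write $R_e = R[\pi^{1/e}]$.

\begin{thm}\label{t:ring}
Let $\X$ be as in Theorem~\ref{t:divisors}. Then, for some $e$, there is a
regular, strictly semistable degeneration $\X'$ over~$R_e$, with a projective
morphism to $\X \times_R R_e$ which is an isomorphism on generic fibers, such that
the following holds. Every cycle on $\X'_\eta$ specializes to a $\QQ$-Cartier
cycle on the tropical complex~$\Delta'$ of~$\X'$, and specialization induces a
ring homomorphism
\[
\rho \colon \CH^*(\X'_\eta)_\QQ \rightarrow A^*(\Delta')
\]
which preserves the degree of $0$-cycles. In particular,
\[
\deg \rho(Z_1) \cdots \rho(Z_m) = \deg Z_1 \cdots Z_m
\]
for all cycles $Z_1, \ldots, Z_m$ whose codimensions add up to $\dim \X_\eta$.
\end{thm}

When resolution of singularities is available, neither semistability nor
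projectivity has to be assumed.

\begin{cor}\label{c:char-zero}
If $\kappa$ has characteristic~$0$, then Theorem~\ref{t:ring} holds for every
flat, proper $R$-scheme $\X$ with smooth, geometrically connected generic fiber.
\end{cor}

Thus, in residue characteristic~$0$, all intersection numbers on any smooth
proper variety are computed on a single tropical complex. The change of model is
necessary: Example~\ref{ex:quadric} gives a degeneration with affine open strata
for which $\deg D \cdot C$ is not even a function of $\rho(D)$ and $\rho(C)$. We do
not know whether one can always take $e = 1$ in Theorem~\ref{t:ring}.

The closest earlier result is~\cite[Prop.~1.2]{cartwright-specialization}, where
Cartwright blows up intersections of very ample divisors to make all open strata
affine. We also shrink strata by blowing up in the special fiber. The difficulty
in our setting is that each blow-up creates new strata, carrying new numerical
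classes, so the process has to be arranged to terminate. For
Theorem~\ref{t:ring}, we use Kleiman's method of splitting vector bundles by
blow-ups~\cite{kleiman-grassmannians}. Vishik showed that any given cycle class
becomes a polynomial in divisors on a blow-up~\cite[Sec.~6.1]{vishik}. Mikami used
Kleiman's method, with an induction which improves a center before blowing it up,
to find a blow-up of a smooth projective variety whose numerical Chow ring is
generated by divisors~\cite[Prop.~7.13]{mikami}. Proposition~\ref{p:pairs} uses an
induction of the same kind, but it controls all strata of a normal crossing
divisor simultaneously, including the new ones.

On the tropical side, our products follow Allermann and Rau~\cite{allermann-rau}
and the piecewise polynomial cocycles of Fran\c cois~\cite{francois}. Gross
proved that tropicalization on a toroidal embedding respects intersection with
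boundary divisors~\cite{gross}, and Lemma~\ref{l:product} is an analogue of this
for numerical equivalence. In a different direction, Liu constructed a
multiplicative cycle class map with values in the Dolbeault cohomology of the
whole Berkovich space~\cite{liu}, whereas we work on one finite complex.

Section~\ref{s:faithful} introduces two strengthenings of numerical faithfulness,
and Section~\ref{s:products} shows that they imply the formulas above. The other
sections construct degenerations satisfying them.
Section~\ref{s:hypersurfaces} proves Theorem~\ref{t:divisors},
Section~\ref{s:pairs} treats a single normal crossing pair, and
Section~\ref{s:base-change} deduces Theorem~\ref{t:ring} and
Corollary~\ref{c:char-zero}.

\section{Faithful degenerations}\label{s:faithful}

This section fixes notation and expresses faithfulness as a property of the open
strata, which is the form in which it can be followed through blow-ups.

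A \emph{degeneration} is a regular, flat, proper $R$-scheme~$\X$ whose special
fiber~$\X_0$ is a reduced simple normal crossing divisor, and whose generic fiber
is geometrically connected of dimension $n \geq 1$. The generic fiber is then
smooth. A $k$-simplex~$s$ of the dual complex~$\Delta$ corresponds to a
\emph{stratum}~$C_s$, which is a connected component of an intersection of $k+1$
components of~$\X_0$. Simplices of dimension $n$ and $n-1$ are \emph{facets} and
\emph{ridges}. We write $s' \succ s$ when $s$ is a face of $s'$ of
codimension~$1$, and call these $C_{s'}$ the \emph{boundary divisors} of~$C_s$.
Their complement in $C_s$ is the \emph{open stratum}~$U_s$. For a vertex~$w$, we
write $[C_w]$ for the first Chern class of $\cO_\X(C_w)$. If $s' \succ s$ has the
additional vertex~$w$ and $t \supset s$, then the divisor $C_{s'}$ on $C_s$
restricts to $C_t$ as follows:
\begin{equation}\label{eq:restrict}
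[C_{s'}]\vert_{C_t} = \begin{cases}
[C_w]\vert_{C_t} & \text{if } s' \subset t, \\
\sum_{t' \succ t,\, t' \supset s'} [C_{t'}] & \text{otherwise.}
\end{cases}
\end{equation}

The \emph{weak tropical complex} of $\X$ is $\Delta$ together with the integers
$\alpha(v,r) = -\deg [C_v]\vert_{C_r}$, for $v$ a vertex of a ridge~$r$. It is a
\emph{tropical complex} if, on each $2$-dimensional stratum, the intersection
matrix of the boundary curves has a positive
eigenvalue~\cite[Prop.~2.3 and Def.~2.8]{cartwright}.

From now on, Chow groups have rational coefficients. For a smooth variety~$U$
over~$\kappa$, let $N^*(U)$ be the quotient of $\CH^*(U)$ by the span of the
classes $\Gamma_* \beta$, where $\beta$ is a numerically trivial class on a smooth
projective variety~$T$ and $\Gamma \in \CH^*(T \times U)$ is a correspondence.
Since $f^* \Gamma_* \beta = ((1 \times f)^* \Gamma)_* \beta$, pullbacks descend
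to~$N^*$. If $C$ is smooth and projective, then $N^*(C)$ is the usual ring of
cycles modulo numerical equivalence, which is
finite-dimensional~\cite[Thm.~3.5]{kleiman-weil}. If $U \subset C$ is open, then
every correspondence on $T \times U$ extends to $T \times C$. So $N^*(U)$ is the
quotient of $N^*(C)$ by the classes of subvarieties of $C \setminus U$.

\begin{defn}
A smooth variety $U$ is \emph{acyclic} if $N^p(U) = 0$ for all $p > 0$. A morphism
of smooth varieties is \emph{elementary} if it is a composition of morphisms
$U' \rightarrow U$ for which $U'$ is, Zariski locally on~$U$, an open subscheme of
$U \times \Aff^m$.
\end{defn}

\begin{lem}\label{l:elementary}
If $f \colon U' \rightarrow U$ is elementary, then $f^* \colon N^*(U) \rightarrow
N^*(U')$ is surjective. In particular, if $U$ is acyclic, so is $U'$.
\end{lem}

\begin{proof}
It suffices to prove surjectivity on Chow groups, for a single step of the
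composition. If $U'$ is open in $U \times \Aff^m$, this is~\cite[Props.~1.8
and~1.9]{fulton}, for any base. The general case follows by Noetherian induction
on the base, using the localization sequence.
\end{proof}

\begin{defn}\label{d:faithful}
Let $\X$ be a degeneration whose special fiber has projective components. We say
that $\X$ is \emph{divisorially faithful} if
\begin{enumerate}
\item $N^1(U_v) = 0$ for every vertex $v$, and
\item $[C_w]$ vanishes in $N^1(U_s)$ for every vertex $w$ and every simplex $s$.
\end{enumerate}
We say that $\X$ is \emph{totally faithful} if $\Delta$ is a simplicial complex
and every $U_s$ is acyclic.
\end{defn}

A totally faithful degeneration is divisorially faithful. Moreover, each class of
positive codimension on one of its strata~$C_s$ comes from the boundary divisors,
so by induction on the dimension, $N^*(C_s)$ is spanned by strata. Because
$\Delta$ is simplicial, each of these strata is a transverse intersection of
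boundary divisors, so the boundary divisors generate $N^*(C_s)$ as a
$\QQ$-algebra.

\begin{prop}\label{p:faithful}
Let $\X$ be divisorially faithful, and let $C_s$ be a stratum of positive
dimension. If a linear combination $a$ of its boundary divisors has degree~$0$
on every $1$-dimensional stratum in $C_s$, then $a = 0$ in $N^1(C_s)$. In addition,
$\X$ is numerically faithful, $\Delta$ is a tropical complex, and every simplex
lies in a facet.
\end{prop}

\begin{proof}
By~\eqref{eq:restrict} and condition~(2), a boundary divisor of one stratum
restricts on any smaller stratum to a combination of boundary divisors, up to
numerical equivalence. This has two consequences. First, the span of the strata
in $N^*(C_s)$ is stable under multiplication by boundary divisors. Second,
restricting an ample class from $C_v$ for a vertex $v \in s$, and using
condition~(1), we get an ample class $h$ on $C_s$ in the span of the boundary
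divisors.

Let $m = \dim C_s$. The first claim is clear for $m = 1$. For $m \geq 2$, the
classes $h^{m-1}$ and $a h^{m-2}$ are combinations of $1$-dimensional strata, so
$\deg a h^{m-1} = \deg a^2 h^{m-2} = 0$. By the Hodge index
theorem~\cite[Thm.~9.6.3]{kleiman-picard}, these two equalities force $a = 0$.

At a vertex, the boundary divisors span $N^1(C_v)$, so the first claim says that
the $1$-dimensional strata span its dual. Hence $\X$ is numerically faithful. The
last two assertions follow from the existence of~$h$.
\end{proof}

\begin{ex}\label{ex:quadric}
Start with the constant family $\PP^1_R \times \PP^1_R$. Blow up a smooth curve~$H$
of bidegree $(1,1)$ in the special fiber, and then blow up the fiber of the
exceptional ruled surface over a point $x \in H$. The result is a degeneration
whose dual complex is a triangle and whose open strata are all affine. The three
intersection matrices are
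\[
\begin{bmatrix} 1 & 1 \\ 1 & -1 \end{bmatrix}, \qquad
\begin{bmatrix} -2 & 1 \\ 1 & 0 \end{bmatrix}, \qquad
\begin{bmatrix} -1 & 1 \\ 1 & 0 \end{bmatrix},
\]
so $\Delta$ is a tropical complex. Let $F_1$ and $F_2$ be lines from the two
rulings of the generic fiber, whose reductions avoid~$x$. Their closures are
pulled back from the constant family. They therefore have degree~$1$ on the
stratum which maps onto~$H$, and degree~$0$ on the other two $1$-dimensional
strata, which map to~$x$. Thus $\rho(F_1) = \rho(F_2)$, although $\deg F_1^2 = 0$
and $\deg F_1 \cdot F_2 = 1$.
\end{ex}

\section{Cartier cycles and their products}\label{s:products}

In this section, we define the products appearing in the introduction and
compare them with products on the generic fiber. We assume throughout that $\X$
is divisorially faithful.

Let $\st(s)$ be the union of the interiors of the simplices containing~$s$. A
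\emph{simplicial function} on $\st(s)$ is a continuous function~$\phi$ which is
affine on each simplex, with rational values at its vertices. It is specified by
arbitrary rational numbers $\phi(v)$ for $v \in s$ and $\phi(s'/s)$ for
$s' \succ s$, the latter being the value at the additional vertex of~$s'$.
Following~\cite[Const.~3.2]{cartwright}, but allowing rational slopes, $\phi$ is
\emph{linear} if for every ridge $r \supset s$,
\begin{equation}\label{eq:linear}
\sum_{f \succ r} \phi(f/r) - \sum_{v \in r} \alpha(v,r) \phi(v) = 0.
\end{equation}
To any simplicial function on $\st(s)$, we associate the class
\[
D_\phi = \sum_{v \in s} \phi(v) [C_v]\vert_{C_s}
+ \sum_{s' \succ s} \phi(s'/s) [C_{s'}] \in N^1(C_s).
\]
By~\eqref{eq:restrict}, restricting $\phi$ to $\st(t)$ corresponds to restricting
$D_\phi$ to $C_t$.

\begin{lem}\label{l:linear}
A simplicial function $\phi$ on $\st(s)$ is linear if and only if $D_\phi = 0$.
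Every simplicial function on $\st(s)$ agrees on $s$ with a linear one.
\end{lem}

\begin{proof}
By Definition~\ref{d:faithful}(2), $D_\phi$ is a combination of boundary divisors.
The left side of~\eqref{eq:linear} is $\deg D_\phi\vert_{C_r}$, so the first
statement follows from Proposition~\ref{p:faithful}. Also, $D_\phi = D_\psi$ for
some $\psi$ vanishing on~$s$, and then $\phi - \psi$ is linear.
\end{proof}

A \emph{$k$-cycle} on $\Delta$ is a rational combination $W = \sum W(t)[t]$ of
$k$-simplices which is balanced in the sense of~\cite[Def.~3.7]{cartwright}.
Explicitly, $\sum_{t' \succ t} W(t') \ell(t'/t) = 0$ for each $(k-1)$-simplex~$t$
and each linear function $\ell$ on $\st(t)$ which vanishes on~$t$. Cycles on
$\st(s)$ are defined in the same way, using only simplices containing~$s$. The
degree of a $0$-cycle is the sum of its coefficients.

\begin{const}\label{con:product}
Let $\phi$ be a simplicial function and $W$ a $k$-cycle on $\st(s)$. For each
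$(k-1)$-simplex $t \supset s$, choose a linear function $\ell$ on $\st(t)$
agreeing with $\phi$ on~$t$, and set
\[
(\phi \cdot W)(t) = \sum_{t' \succ t} W(t') \, (\phi - \ell)(t'/t).
\]
By balancing, this does not depend on the choice of $\ell$.
\end{const}

For $a \in N^p(C_s)$, let $\tau_s(a) = \sum (\deg a\vert_{C_t}) [t]$, summed over
the $(n-p)$-simplices $t \supset s$. In particular, $\tau_s(1)$ is the restriction
to $\st(s)$ of the sum $[\Delta]$ of all facets.

\begin{lem}\label{l:product}
The sum $\tau_s(a)$ is a cycle, and $\phi \cdot \tau_s(a) = \tau_s(D_\phi \cdot a)$.
\end{lem}

\begin{proof}
Let $t \supset s$ have dimension $n-p-1$, and let $\psi$ be a simplicial function
on $\st(t)$ vanishing on~$t$. Then
\[
\sum_{t' \succ t} (\deg a\vert_{C_{t'}}) \, \psi(t'/t)
= \deg D_\psi \cdot a\vert_{C_t}.
\]
By Lemma~\ref{l:linear}, taking $\psi$ linear proves the first claim, and taking
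$\psi = \phi - \ell$ proves the second.
\end{proof}

Hence a homogeneous polynomial $P$ in simplicial functions acts on $\tau_s(a)$,
with result $\tau_s(D_P \cdot a)$, where $D_P$ is the same polynomial in the
classes~$D_\phi$.

\begin{defn}
A cycle $W$ on $\Delta$ of codimension $p$ is \emph{$\QQ$-Cartier} if, for each
vertex~$v$, we have $W = P_v \cdot [\Delta]$ on $\st(v)$ for some homogeneous
polynomial $P_v$ of degree~$p$ in the simplicial functions on $\st(v)$. Let $W'$
be another cycle, and suppose either that $p = 1$ or that $W'$ is also
$\QQ$-Cartier. The \emph{product} $W \cdot W'$ is the sum of simplices which equals
$P_v \cdot W'$ on each $\st(v)$.
\end{defn}

We check that the coefficient of a simplex $t$ in this product depends neither on
the vertex $v \in t$ nor on~$P_v$. If $p = 1$, two choices differ on $\st(t)$ by a
function $\phi$ with $\phi \cdot [\Delta] = 0$. Such a function is linear, so
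$\phi \cdot W' = 0$. If instead $W' = P' \cdot [\Delta]$ on $\st(t)$, then
$P_v \cdot W' = P' \cdot W$ there by Lemma~\ref{l:product}, and the right side
does not involve~$P_v$. It follows that the $\QQ$-Cartier cycles form a
commutative graded ring $\cC^*(\Delta)$. Since $\phi \cdot [\Delta]$ is the divisor
of~$\phi$~\cite[Lem.~4.9]{cartwright}, our product of a divisor and a curve is the
one in~\cite[Const.~4.6]{cartwright}.

We use intersection theory on $\X$ as in~\cite[Sec.~20.1]{fulton}. A class
$\xi \in \CH^p(\X)$ has Gysin restrictions to all strata, and we set
\[
\tau(\xi) = \sum_{\dim t = n-p} (\deg \xi\vert_{C_t}) [t].
\]
This equals $\tau_v(\xi\vert_{C_v})$ on $\st(v)$, so it is a cycle. Cartwright's
specialization of a cycle $Z$ on $\X_\eta$ is $\rho(Z) = \tau(\overline Z)$, where
$\overline Z$ is the closure. For $p = n$, we have
\begin{equation}\label{eq:degree}
\deg \tau(\xi) = \deg \X_0 \cdot \xi = \deg \xi\vert_{\X_\eta}.
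\end{equation}
Indeed, for a curve in $\X_0$ both degrees on the right vanish, and for the
closure of a closed point of $\X_\eta$ both are its rank over~$R$.

\begin{thm}\label{t:divisors-body}
Let $\X$ be divisorially faithful. If $D_1, \ldots, D_k$ are divisors and $Z$ is a
$k$-cycle on $\X_\eta$, then each $\rho(D_i)$ is $\QQ$-Cartier, and
$\deg \rho(D_1) \cdots \rho(D_k) \cdot \rho(Z) = \deg D_1 \cdots D_k \cdot Z$.
\end{thm}

\begin{proof}
By Definition~\ref{d:faithful}(1), the class of $\overline D_i\vert_{C_v}$ is
$D_\phi$ for a simplicial function $\phi$ on $\st(v)$. Lemma~\ref{l:product} shows
that $\rho(D_i) = \phi \cdot [\Delta]$ on $\st(v)$, and that
$\rho(D_i) \cdot \tau(\xi) = \tau(\overline D_i \cdot \xi)$ for every~$\xi$. Thus
the iterated product is
$\tau(\overline D_1 \cdots \overline D_k \cdot \overline Z)$, and we
apply~\eqref{eq:degree}.
\end{proof}

Taking closures does not respect rational equivalence, because of cycles in the
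special fiber. The following relation accounts for them.

\begin{const}
Suppose that $\Delta$ is a simplicial complex. For a vertex $w$, let $\phi_w$ be
the simplicial function which is $1$ at $w$ and $0$ at the other vertices. Given a
$(k+1)$-cycle of the form $W = P \cdot [\Delta]$ on $\st(w)$, define a sum of
$k$-simplices on $\Delta$ by
\[
(\delta_w W)(t) = \begin{cases}
(\phi_w \cdot W)(t) & \text{if } w \in t, \\
W(t \cup \{w\}) & \text{if $w \notin t$ and $t \cup \{w\}$ is a simplex,} \\
0 & \text{otherwise.}
\end{cases}
\]
Linear combinations of these sums are called \emph{principal}. For $W = [\Delta]$,
we get the divisor of $\phi_w$, which is the usual chip-firing move at~$w$.
\end{const}

\begin{thm}\label{t:ring-body}
Let $\X$ be totally faithful. Then the principal sums form an ideal of
$\cC^*(\Delta)$, and we denote the quotient by $A^*(\Delta)$. The specialization of
every cycle is $\QQ$-Cartier, and $\rho$ induces a degree-preserving ring
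homomorphism $\CH^*(\X_\eta) \rightarrow A^*(\Delta)$.
\end{thm}

\begin{proof}
By the remarks after Definition~\ref{d:faithful}, every class in $N^p(C_s)$ has
the form $D_P$, and $\tau_s$ is injective. The first fact shows that $\tau(\xi)$ is
$\QQ$-Cartier for every~$\xi$.

Let $\iota_w \colon C_w \rightarrow \X$ be the inclusion and let
$b \in \CH^*(C_w)$. The restriction of $\iota_{w*} b$ to $C_t$ is
$[C_w] \cdot b\vert_{C_t}$ if $w \in t$, and otherwise it is the pushforward of
$b\vert_{C_t \cap C_w}$. As $D_{\phi_w} = [C_w]$, this gives
\[
\tau(\iota_{w*} b) = \delta_w \tau_w(b).
\]
So the principal sums are exactly the images under $\tau$ of the classes supported
on~$\X_0$. In particular, they are $\QQ$-Cartier, and those of dimension~$0$ have
degree~$0$ by~\eqref{eq:degree}.

Now let $W$ be $\QQ$-Cartier, equal to $\tau_v(a_v)$ on $\st(v)$. For each edge
$vw$, the classes $a_v$ and $a_w$ agree on $C_{vw}$, because $\tau_{vw}$ is
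injective. Lift $a_w$ to $\CH^*(C_w)$. The projection formula then gives
$a_v \cdot (\iota_{w*} b)\vert_{C_v} = \iota_{w*}(a_w b)\vert_{C_v}$ in $N^*(C_v)$
for every~$v$. Thus $W \cdot \tau(\iota_{w*} b) = \tau(\iota_{w*}(a_w b))$, so the
principal sums form an ideal.

The kernel of $\CH^*(\X) \rightarrow \CH^*(\X_\eta)$ consists of the classes
supported on~$\X_0$. Therefore $\rho$ induces a linear map
$\CH^*(\X_\eta) \rightarrow A^*(\Delta)$, which preserves degrees
by~\eqref{eq:degree}. To see that it is multiplicative, let $c$ range over
polynomials in the Chern classes of vector bundles on~$\X$. The map
$c \mapsto \tau(c \cap [\X])$ is multiplicative by Lemma~\ref{l:product}, since
$c \cap [\X]$ restricts to $c \cap [C_v]$. Modulo principal sums, its value is
$\rho(c \cap [\X_\eta])$. It remains to note that every class on $\X_\eta$ has the
form $c \cap [\X_\eta]$. This is because Chern characters of coherent sheaves span
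$\CH^*(\X_\eta)$~\cite[Ex.~15.2.16]{fulton}, and every such sheaf extends to the
regular, separated scheme~$\X$, where it has a finite resolution by vector
bundles.
\end{proof}

\begin{rmk}
The proof identifies $\cC^*(\Delta)$ with the ring of tuples
$(a_v) \in \prod_v N^*(C_v)$ which agree along the edges. So $A^*(\Delta)$ is a
numerical version of a group studied by Bloch, Gillet, and Soul\'e~\cite{bgs}. For
smooth tropical varieties, a similar description of balanced weights is used by
Amini and Piquerez~\cite{amini-piquerez}.
\end{rmk}

\section{Blow-ups along hypersurfaces}\label{s:hypersurfaces}

In this section, we construct divisorially faithful degenerations by repeating
one operation.

\begin{const}\label{con:hypersurface}
Let $u$ be a vertex of a degeneration, and let $Y \subset C_u$ be an effective
divisor such that $Y \cap U_s$ is a smooth divisor on $U_s$, possibly empty, for
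every $s \ni u$. At a closed point of $Y$, there are functions
$x_0, \ldots, x_k, y$, forming part of a regular system of parameters, with
$\pi = x_0 \cdots x_k$, $C_u = \{x_0 = 0\}$, and $Y = \{x_0 = y = 0\}$. In the two
charts of the blow-up~$b$ along~$Y$, we have $\pi = y \, (x_0/y) \, x_1 \cdots x_k$
and $\pi = x_0 \cdots x_k$, so the result is again a degeneration.

The exceptional divisor $E$ is a $\PP^1$-bundle over~$Y$. Keeping the same names
for strict transforms, $b^* C_u = C_u + E$ and $b^* C_w = C_w$ for $w \neq u$. The
variety $C_u$ is unchanged and meets $E$ along~$Y$. Each old open stratum $U_s$ is
replaced by $U_s \setminus Y$. For each $s \ni u$, each component $V$ of
$Y \cap U_s$ gives two new open strata:
\begin{enumerate}
\item[(A)] A copy of $V$. Its vertices are those of $s$ and one component of~$E$.
On it, $[E]$ is the restriction of $[Y] \in N^1(C_u)$.
\item[(B)] An $\Aff^1$-bundle over $V$. Its vertices are the same as in (A), except
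that $u$ is omitted. On it, $[E] = b^*[C_u]$.
\end{enumerate}
\end{const}

To obtain termination, we only use hypersurfaces which are pulled back from the
image of $C_u$ in the original special fiber.

\begin{prop}\label{p:divisorial}
If the special fiber of a degeneration $\X$ has projective components, then a
finite sequence of blow-ups as in Construction~\ref{con:hypersurface} makes $\X$
divisorially faithful.
\end{prop}

\begin{proof}
The components stay projective under blow-ups. At each stage, let $\mu$ be the
morphism from the current degeneration to~$\X$, and put $B_u = \mu(C_u)$ and
$V_s = \mu(U_s)$. We keep a set of \emph{marked} vertices, and we maintain the
following conditions.
\begin{enumerate}
\item[(a)] Each $B_u$ is a smooth projective variety, each $V_s$ is a smooth,
locally closed subvariety of~$\X_0$, and $U_s \rightarrow V_s$ is elementary.
\item[(b)] If $u$ is not marked, then $N^1(U_u) = 0$.
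\item[(c)] Let $M_s \subset N^1(U_s)$ be the sum of the images of $N^1(B_u)$, over
the marked vertices $u$ of~$s$. Then $[C_w] \in M_s$ for all $w$ and $s$.
\end{enumerate}
These hold for $\X$ with all vertices marked. Once no vertex is marked, (b)
and~(c) are the two conditions of Definition~\ref{d:faithful}.

Let $u$ be a marked vertex, and let $H$ be a general member of a very ample linear
system on~$B_u$. By Bertini's theorem, $H$ is smooth and transverse to $V_s$ for
all $s \ni u$. Elementary morphisms are smooth, so
Construction~\ref{con:hypersurface} applies to the preimage $Y$ of $H$ in~$C_u$.
We blow up $Y$ and mark all new vertices~$u'$. Let us check (a)--(c).

Each component of $Y$ meets $U_u$, which is smooth over~$B_u$. Therefore each
$B_{u'}$ is a connected component of~$H$. The new open strata are elementary over
components of $H \cap V_s$, and the old ones only shrink. This proves (a)
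and~(b), and also (c) for the old strata, which are disjoint from~$E$. Let
$U_{s'}$ be a new stratum lying over~$U_s$. The simplex $s'$ contains every vertex
of $s$ other than~$u$, and it contains a marked vertex $u'$ with
$B_{u'} \subset B_u$. Hence $b^* M_s \subset M_{s'}$. The space $M_s$ contains all
$[C_w]$, and it contains $[Y]$ because $u$ is marked. By (A) and~(B), $M_{s'}$
then contains $[E]$ and all $b^*[C_w]$. Only one component of $E$ meets $U_{s'}$,
so (c) follows.

Carry out this step successively for very ample divisors $H_1, \ldots, H_r$ whose
classes span $N^1(B_u)$, with $r = 0$ if $B_u$ is a point. We claim that $u$ can
now be unmarked. Let $s \ni u$. If $s$ contains a vertex $u'$ created in these $r$
steps, then $u'$ is marked and $B_{u'} \subset B_u$, so $M_s$ does not change when
$u$ is unmarked. Otherwise, $V_s$ is disjoint from all the $H_i$. The map
$N^1(B_u) \rightarrow N^1(U_s)$ is then zero, and again $M_s$ does not change. For
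$s = u$, this zero map is surjective by (a) and Lemma~\ref{l:elementary}, so
$N^1(U_u) = 0$.

We have replaced the marked vertex $u$ by finitely many marked vertices $u'$ with
$\dim B_{u'} < \dim B_u$. Treating the marked vertices in decreasing order of this
dimension, we remove all marks in finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:divisors}]
Apply Proposition~\ref{p:faithful} and Theorem~\ref{t:divisors-body} to the
degeneration produced by Proposition~\ref{p:divisorial}.
\end{proof}

\section{Acyclic pairs}\label{s:pairs}

A class on a deep stratum need not extend to any component, so to reach total
faithfulness we allow centers inside arbitrary strata. In this section, we work
with one variety and ignore the multiplicities that such blow-ups create.

A \emph{projective pair} is a smooth projective variety $B$ over $\kappa$ with a
simple normal crossing divisor $\partial B$, possibly empty. Its strata and open
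strata are defined as before, now including $B$ itself and its \emph{interior}
$B \setminus \partial B$. The pair is \emph{acyclic} if all of its open strata
are. A \emph{center} is a smooth, connected, closed subvariety~$Y$, properly
contained in a stratum~$S$ and transverse in $S$ to all smaller strata. At a
closed point of~$Y$, there is then a regular system of parameters including
functions $x_i$, for $i \in I \sqcup J$, and $y_1, \ldots, y_c$, with $c \geq 1$,
such that
\begin{equation}\label{eq:coordinates}
\begin{gathered}
\partial B = \Big\{\prod_{i \in I \sqcup J} x_i = 0\Big\}, \qquad
S = \{x_i = 0 \text{ for } i \in I\}, \\
Y = S \cap \{y_1 = \cdots = y_c = 0\}.
\end{gathered}
\end{equation}
The equation $\prod_{j \in J} x_j = 0$ makes $S$ and $Y$ into pairs. The blow-up
$B'$ along $Y$ is a pair whose boundary is the union of the exceptional
divisor~$E$ and the strict transform of~$\partial B$. If $Y$ is a divisor in~$B$,
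this just adds $Y$ to the boundary.

The next two lemmas use only the coordinates~\eqref{eq:coordinates}. They apply
equally when $B$ is a regular $R$-scheme whose reduced special fiber $\partial B$
has simple normal crossings, with $S \subset \partial B$.

\begin{lem}\label{l:transfer}
Let $Y$ be a center or a stratum of $B$, and let $Y_1$ be a center of the pair~$Y$.
Then $Y_1$ is a center of $B$, and it inherits the same boundary from $B$ as
from~$Y$. In the blow-up $B'$ along $Y_1$, the strict transform $Y'$ is a center or
a stratum, respectively. As a pair, $Y'$ is the blow-up of $Y$ along~$Y_1$, and
the ideal sheaves satisfy $\cI_Y \cO_{B'} = \cI_{Y'} \cI_E$.
\end{lem}

\begin{proof}
Allow $c = 0$ in~\eqref{eq:coordinates} to include the case of a stratum. At a
point of~$Y_1$, we can choose the parameters so that $Y_1$ is cut out in $Y$ by a
set $F$ consisting of some of the $x_j$ with $j \in J$, and at least one further
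parameter. This proves the first claim. In the chart of $B'$ where $E$ is defined
by $z \in F$, the ideal of $Y'$ is generated by the coordinates $x_i/z$, for
$i \in I$, and $y_1/z, \ldots, y_c/z$. The boundary components not containing $Y'$,
including~$E$, are defined by other coordinates. The remaining charts are
disjoint from~$Y'$, and in them $\cI_Y \cO_{B'} = \cI_E$. The other claims can be
read off from these charts.
\end{proof}

\begin{lem}\label{l:new-strata}
Let $B'$ be the blow-up along a center $Y \subset S$, and let $S'$ be the strict
transform of~$S$. The open strata of $B'$ outside $E$ are the sets $U \setminus Y$,
for $U$ an open stratum of~$B$. Each open stratum in $E$ either lies in
$E \cap S'$ or is elementary over an open stratum of~$Y$.
\end{lem}

\begin{proof}
The first statement is clear. Over an open stratum $V$ of $Y$, the divisor $E$ is
Zariski locally $V \times \PP^{\lvert I \rvert + c - 1}$, with homogeneous
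coordinates $x_i$, for $i \in I$, and $y_1, \ldots, y_c$. The boundary components
indexed by $J$ contain this bundle, and the one indexed by $i \in I$ meets it in
the hyperplane $x_i = 0$. So there is one open stratum over $V$ for each subset
$I' \subset I$, namely the locus where $x_i$ vanishes exactly for $i \in I'$. For
$I' = I$, it lies in~$S'$. Otherwise, it is locally
$V \times \Gm^{\lvert I \setminus I' \rvert - 1} \times \Aff^c$.
\end{proof}

We call a sequence of blow-ups \emph{admissible} if each of its centers is an
acyclic pair at the time when it is blown up.

\begin{prop}\label{p:pairs}
Every projective pair becomes acyclic after an admissible sequence of blow-ups.
\end{prop}

\begin{proof}
We use induction on the dimension $d$, the case $d = 0$ being trivial. Below, all
pairs have dimension at most~$d$, and we omit pullbacks from the notation.

\emph{Step 1. Given a center $Y$, there is an admissible sequence after which
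$\cI_Y$ generates the ideal of a divisor supported on the boundary.}
Since $\dim Y < d$, some admissible sequence makes the pair $Y$ acyclic. By
Lemma~\ref{l:transfer}, we can perform the same blow-ups in the ambient pair, and
the strict transform of $Y$ is then an acyclic center. We blow it up as well. The
last formula of Lemma~\ref{l:transfer} gives the claim about~$\cI_Y$. Nothing has
changed away from~$Y$, so the same statement holds for a disjoint union of centers.

\emph{Step 2. For any projective pair $S$, there is an admissible sequence after
which the interior is acyclic.}
We may assume $\dim S > 0$. First apply Step~1 to a general very ample divisor. A
large multiple of its pullback, corrected by exceptional divisors, is ample. So
from now on, and after any further blow-ups, there is an ample divisor $H$
supported on the boundary.

We claim that any vector bundle $\cE$ acquires, after an admissible sequence, a
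filtration on the interior whose quotients are trivial line bundles. Let
$r \geq 1$ be the rank. For $m \gg 0$, the global sections of $\cE(mH)$ generate its
$1$-jets at every point. At a closed point of an open stratum~$V$, the sections
which vanish and have non-surjective derivative along $V$ then have codimension
greater than $\dim V$. Therefore the zero scheme $Y$ of a general section is
smooth of codimension~$r$ and transverse to all strata, so it is a disjoint union
of centers, possibly empty. By Step~1, we may arrange that $\cI_Y$ generates
$\cO(-G)$, with $G$ supported on the boundary. The section now defines a
surjection $\cE(mH)^\vee \rightarrow \cO(-G)$. Thus $\cO(G - mH)$ is a subbundle
of~$\cE$, and it is trivial on the interior. The claim follows by induction on the
rank, applied to the quotient.

Since $N^*(S)$ is finite-dimensional, it is spanned by the Chern characters of
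finitely many vector bundles. Apply the claim to each of them in turn. The final
interior $U$ is an open subset of~$S$, so $N^*(S) \rightarrow N^*(U)$ is
surjective, and each of these Chern characters maps to a constant. Hence $U$ is
acyclic.

\emph{Step 3.} Let $B$ be a projective pair which is not acyclic. Choose an open
stratum which is not acyclic and has the largest dimension~$m$ among these, and
let $S$ be its closure. By Lemma~\ref{l:transfer}, the sequence given by Step~2
for~$S$ is also an admissible sequence for~$B$. It makes the chosen stratum
acyclic, and replaces the other old open strata by open subsets. By
Lemmas~\ref{l:new-strata} and~\ref{l:elementary}, each new open stratum is either
acyclic or lies in a proper closed subset of the strict transform of~$S$, and in
that case its dimension is less than~$m$. Thus all open strata of dimension
greater than $m$ are still acyclic, and there are fewer non-acyclic ones of
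dimension~$m$. Induction on $m$ and on this number finishes the proof.
\end{proof}

\section{Semistable reduction}\label{s:base-change}

In this section, we apply Proposition~\ref{p:pairs} to the components of a
degeneration and then remove the multiplicities by a base change. The base change
replaces open strata by cyclic covers, which could carry new classes or, in
positive characteristic, be singular. We show that neither happens, because each
of our centers lies in a component of multiplicity~$1$.

An \emph{snc model} is defined like a degeneration, except that its special fiber
$\sum m_v C_v$ need not be reduced. Near a point of an open stratum~$U_s$, we have
\begin{equation}\label{eq:monomial}
\pi = \epsilon \, x_0^{m_0} \cdots x_k^{m_k},
\end{equation}
where $\epsilon$ is a unit and the $x_i$ define the components through~$U_s$. Let
$g = \gcd(m_0, \ldots, m_k)$. The schemes $\{\zeta^g = \epsilon\}$ glue to a finite
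cover $\widetilde U_s \rightarrow U_s$, where replacing each $x_i$ by $a_i x_i$
multiplies $\zeta$ by $\prod a_i^{-m_i/g}$. These are the covers used by Denef and
Loeser~\cite{denef-loeser}. We call $U_s$ \emph{good} if $\widetilde U_s$ is smooth,
connected, and acyclic. A non-empty open subset of a good stratum is good.

\begin{prop}\label{p:good}
If the special fiber of a degeneration $\X$ has projective components, then a
sequence of blow-ups in the special fiber produces an snc model all of whose open
strata are good.
\end{prop}

\begin{proof}
For each vertex $v$ of the original degeneration in turn, apply
Proposition~\ref{p:pairs} to the current strict transform of~$C_v$, and perform the
blow-ups in the total space, using Lemma~\ref{l:transfer}. At the end of this
round, the open strata in $C_v$ are acyclic. They are good, because $m_v = 1$ and so
$g = 1$. We claim that every open stratum created in the round and not contained in
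$C_v$ is also good. This suffices: all new strata are then good at the end of the
round which creates them, and every original stratum lies in some~$C_v$.

Consider one blow-up of the round, with acyclic center $Y \subset C_v$. In the
coordinates~\eqref{eq:coordinates}, let $0 \in I$ be the index of~$C_v$. Absorbing
a unit into~$x_0$, we have $\pi = \prod_{i \in I \sqcup J} x_i^{m_i}$, with
$m_0 = 1$. As in the proof of Lemma~\ref{l:new-strata}, a new open stratum $U$
outside $C_v$ corresponds to an open stratum $V$ of $Y$ and a subset
$I' \subset I \setminus \{0\}$. Put $L = I \setminus (I' \cup \{0\})$. The stratum
lies in the chart where $E = \{x_0 = 0\}$. Writing $x_i' = x_i / x_0$ and
$M = \sum_{i \in I} m_i$, we have
\[
\pi = \Big(\prod_{i \in L} (x_i')^{m_i}\Big) \cdot
x_0^M \prod_{i \in I'} (x_i')^{m_i} \prod_{j \in J} x_j^{m_j},
\]
and the first factor is the unit $\epsilon$ along~$U$. Locally over~$V$, the
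stratum $U$ is $V \times \Aff^c \times \Gm^L$, with the $x_i'$ as coordinates on the
last factor. So its cover is locally
\[
V \times \Aff^c \times
\Big\{ (\zeta, x') \in \Gm \times \Gm^L \;\Big\vert\;
\zeta^g = \prod_{i \in L} (x_i')^{m_i} \Big\}.
\]
Here $g$ divides $M$ and each $m_i$ with $i \in I'$. A common divisor of $g$ and the
$m_i$ with $i \in L$ therefore divides $M - \sum_{i \in I' \cup L} m_i = 1$. The
last factor is thus the kernel of a primitive character, which is a split torus in
any characteristic. Hence the cover is smooth, connected, and elementary over the
acyclic variety~$V$.
\end{proof}

The next lemma is the toroidal part of the semistable reduction
theorem~\cite{kkms}, in the characteristic-free form provided by logarithmic
geometry; compare~\cite{saito}. We go through the charts because we need to know
the open strata.

\begin{lem}\label{l:reduction}
Let $\X$ be an snc model for which every $\widetilde U_s$ is smooth. Then, for
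some~$e$, there is a degeneration $\X'$ over $R_e$ and a projective morphism
$\X' \rightarrow \X \times_R R_e$ which is an isomorphism on generic fibers, such
that each open stratum of $\X'$ is elementary over a component of some
$\widetilde U_s$. If the $\widetilde U_s$ are connected, then the dual complex of
$\X'$ is simplicial.
\end{lem}

\begin{proof}
In the notation of~\eqref{eq:monomial}, identify $s$ with
$\{w \in \RR_{\geq 0}^{k+1} \mid \sum m_i w_i = 1\}$. The barycentric subdivision of
$\Delta$ is a projective subdivision and a simplicial complex. Applying the
theorem of Knudsen, Mumford, and Waterman~\cite[Ch.~III, Thm.~4.1]{kkms} to it, we
get an integer $e$ and a projective triangulation $\Delta'$ of~$\Delta$, again a
simplicial complex, with the following property. For each simplex
$\sigma \subset s$ of~$\Delta'$, the vectors $(ew, 1)$, for $w$ a vertex
of~$\sigma$, are part of a basis of $\ZZ^{k+1} \times \ZZ$. In particular, each
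$m_i$ divides~$e$.

Let $\X'$ be obtained by saturated base change to~$R_e$, followed by the
modification associated to the subdivision~$\Delta'$~\cite[Secs.~9--10]{kato}.
Explicitly, let $\Spec O$ be a small neighborhood of a point of~$U_s$, on
which~\eqref{eq:monomial} holds. The cones spanned by the above vectors define a
toric scheme over~$\ZZ$, with torus coordinates $X_0, \ldots, X_k, T$. It maps
projectively to $\Aff^{k+1} \times \Gm$ by $(X_0, \ldots, X_k, T^e X^{-m})$, where
$X^m = \prod X_i^{m_i}$. Over $\Spec O$, the scheme $\X'$ is the pullback of this
map along $(x_0, \ldots, x_k, \epsilon)$. It is thus covered by the spectra of the
rings
\[
O_\sigma = O[P_\sigma] / (X_0 - x_0, \ldots, X_k - x_k,\ T^e X^{-m} - \epsilon),
\]
where $P_\sigma$ is the monoid of monomials which are non-negative on the cone
of~$\sigma$. We have $T^e = \pi$, and inverting $T$ gives
$O[1/\pi][T]/(T^e - \pi)$. So the generic fiber is as claimed. The morphism is
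projective because the subdivision is.

Let $x'$ be a closed point of $\X'$ over~$U_s$, and let $\sigma$ correspond to the
torus orbit containing its image. All $X_i$ vanish at~$x'$, which means that
$\sigma$ meets the interior of~$s$. Let $j = \dim \sigma$. By unimodularity,
$P_\sigma$ is the product of a free monoid on generators $z_0, \ldots, z_j$ and a
lattice $\sigma^\perp$ of rank $k + 1 - j$, and we can choose the generators so that
$T = z_0 \cdots z_j$. Each $X_i$ lies in the ideal $(z_0, \ldots, z_j)$, and
$T^e X^{-m}$ is the $g$th power of a primitive element of~$\sigma^\perp$. Therefore
the preimage $U_\sigma$ of the orbit, which is defined by
$z_0 = \cdots = z_j = 0$, is locally
\[
\widetilde U_s \times \Gm^{k-j}.
\]
This is smooth of dimension $n - j$, so the maximal ideal at $x'$ is generated by
$n + 1$ elements, including the~$z_i$. On the other hand, $O[P_\sigma]$ has
dimension $(n+1) + (k+2)$ at~$x'$, and $O_\sigma$ is defined by $k+2$ equations. So
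the local ring of $\X'$ at $x'$ has dimension at least $n+1$. It is therefore
regular, and the $z_i$ are part of a regular system of parameters. Since
$T = z_0 \cdots z_j$, we conclude that $\X'$ is a degeneration, whose open strata
are the components of the~$U_\sigma$. If the $\widetilde U_s$ are connected, then so
are the~$U_\sigma$, and the dual complex is~$\Delta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ring}]
Apply Proposition~\ref{p:good} and then Lemma~\ref{l:reduction}. The resulting
degeneration $\X'$ is projective over~$\X$, so its special fiber has projective
components. Its dual complex is simplicial, and its open strata are acyclic by
Lemma~\ref{l:elementary}. Thus $\X'$ is totally faithful, and
Theorem~\ref{t:ring-body} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:char-zero}]
By Theorem~\ref{t:ring}, it is enough to dominate~$\X$, after a base change and by
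a projective morphism, by a degeneration with projective components.

By Chow's lemma in the form of~\cite[Cor.~5.7.14]{raynaud-gruson}, each closed
subvariety $B \subset \X_0$ has a proper closed subscheme $Z_B$ whose blow-up
$\widehat B$ is projective. Let $\mathcal B$ be the smallest set of subvarieties
which contains the irreducible components of~$\X_0$ and, together with each~$B$,
the irreducible components of~$Z_B$. It is finite, since dimensions drop. Blow up
$\X$ so that the ideals of all the~$Z_B$, for $B \in \mathcal B$, become invertible.
Resolution of singularities~\cite[Thm.~1.1]{temkin} gives a further blow-up in the
special fiber which is an snc model. Its covers $\widetilde U_s \rightarrow U_s$ are
\'etale in characteristic~$0$, so Lemma~\ref{l:reduction} yields a degeneration
$\X'$, projective over~$\X$.

Let $C$ be a component of $\X'_0$, and choose a minimal $B \in \mathcal B$ containing
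its image. This image is not contained in~$Z_B$, so the ideal of $Z_B$ generates an
invertible ideal on~$C$. Hence $C \rightarrow B$ factors through~$\widehat B$. The
morphism $C \rightarrow \widehat B$ is projective because $C \rightarrow B$ is, and
so $C$ is projective.
\end{proof}

\end{document}
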